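\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{times}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cthm}{Theorem}
\renewcommand{\thecthm}{\Alph{cthm}}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exa}[equation]{Example}

\newcommand{\opn}{\operatorname}
\newcommand{\Hh}{\mathrm{H}}
\newcommand{\m}{\bar{\mathfrak{m}}}
\newcommand{\p}{\bar{\mathfrak{p}}}
\newcommand{\q}{\bar{\mathfrak{q}}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\depth}{\opn{depth}}
\newcommand{\sdepth}{\opn{seq.depth}}
\newcommand{\amp}{\opn{amp}}
\newcommand{\hgt}{\opn{ht}}
\newcommand{\Ext}{\opn{Ext}}
\newcommand{\RHom}{\mathrm{R}\!\opn{Hom}}

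\numberwithin{equation}{section}

\begin{document}

\title[Cohen-Macaulay Koszul complexes]{An elementary proof that Koszul complexes over Cohen-Macaulay rings are Cohen-Macaulay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shaul proved that every Koszul complex over a Cohen-Macaulay ring, or more generally over a Cohen-Macaulay DG-ring with constant amplitude, is a Cohen-Macaulay DG-ring.
We give a short proof from the definitions.
It uses only the long exact sequence of a cone, Nakayama's lemma, prime avoidance and systems of parameters.
As an application, we determine exactly which DG-rings have the property that all their Koszul complexes are Cohen-Macaulay.
\end{abstract}

\setcounter{section}{-1}

\maketitle

\section{Introduction}

Let $\ba$ be a finite sequence in a Cohen-Macaulay ring $A$.
The ring $A/(\ba)$ is Cohen-Macaulay when the sequence is regular, but usually not otherwise.
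The Koszul complex $K(A;\ba)$ is a commutative DG-ring with $\Hh^0(K(A;\ba))=A/(\ba)$, and it behaves better: it is Cohen-Macaulay for every sequence.
This is the first part of the following theorem, which is the main result of \cite{ShKos}.

\begin{cthm}[Shaul]\label{cthm:main}
Let $A$ be a commutative noetherian DG-ring with bounded cohomology, let $\ba$ be a finite sequence in $\Hh^0(A)$, and put $K=K(A;\ba)$.
\begin{enumerate}
\item If $A$ is a Cohen-Macaulay ring, then $K$ is a Cohen-Macaulay DG-ring.
\item The same conclusion holds if $A$ is a Cohen-Macaulay DG-ring with constant amplitude.
\item If $A$ is Gorenstein, so is $K$. When $\ba$ lies in the Jacobson radical of $\Hh^0(A)$, the two conditions are equivalent.
\end{enumerate}
\end{cthm}

The difficulty lies in (1) and (2).
Shaul's proof shows, by a DG version of Matlis theory, that Koszul complexes commute with derived completion.
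It then develops a dimension theory for Cohen-Macaulay DG-rings, and finally compares the amplitude of $K$ with that of a dualizing DG-module.

The proof given here uses no completion, duality or derived functor, and quotes no theorem about DG-rings.
For a local DG-ring put $\depth(A)=\inf(A)+\sdepth(A)$.
Everything follows from the formula
\[
\inf\bigl(K(A;\bar{x}_1,\dots,\bar{x}_n)\bigr)=\depth(A)-n,
\]
valid when the $\bar{x}_i$ generate an ideal primary to the maximal ideal.
We prove it by forming a Koszul complex on two sequences in both orders.
We then apply it to $A$, to $K$, and to one localization of $A$.

The formula itself is known.
It follows from \cite[Propositions 3.2 and 3.17]{ShKos}, which build on work of Minamoto \cite{Mi}.
For complexes over a ring, the description of depth by Koszul homology is developed in \cite{Iy,FI}, and interchanging two sequences is a classical device of that subject.
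The closest later work we know is that of Ning and Yang.
In \cite[Lemma 3.2]{NY} they compute the grade of a DG-module over a Cohen-Macaulay DG-ring by localizing at a prime of maximal coheight, as we do below.
Their lemma, combined with the Koszul description of depth and the DG Auslander-Buchsbaum formula, would also give (2) without dualizing DG-modules.
That route rests on results about $\RHom$, depth and local cohomology dimension over DG-rings drawn from several papers.
Our contribution is to show that none of this theory is needed.

Part (3) goes back, for local rings, to Avramov and Golod \cite{AG} and to Frankild and J{\o}rgensen \cite{FJ}.
Its proof in \cite{ShKos} is already short.
We include it for completeness, and claim no new idea there.

Shaul showed by an example that constant amplitude cannot be dropped from (2).
Our argument identifies the exact condition, which we have not found in the literature.

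\begin{cthm}\label{cthm:sharp}
Let $A$ be a commutative noetherian DG-ring with bounded cohomology.
Every Koszul complex over $A$ is Cohen-Macaulay if and only if
\[
\depth(A_{\q})-\depth(A_{\p})=\hgt(\q/\p)
\]
for all prime ideals $\p\subseteq\q$ of $\Hh^0(A)$.
\end{cthm}

Section \ref{sec:pre} fixes the definitions, and Section \ref{sec:depth} proves the formula above and derives from it a lower bound for $\sdepth(K)$.
Theorem \ref{cthm:main} is proved in Section \ref{sec:main}, and Theorem \ref{cthm:sharp} in Section \ref{sec:app}.

\section{Preliminaries}\label{sec:pre}

The definitions are those of \cite{ShCM,ShKos}.

\subsection{Commutative DG-rings}
A DG-ring $A=\bigoplus_{i\le 0}A^i$ has a differential of degree $+1$, is graded-commutative, and its elements of odd degree square to zero.
We always assume that $A$ is \emph{noetherian with bounded cohomology}: the ring $\Hh^0(A)$ is noetherian, and $\bigoplus_i\Hh^i(A)$ is a finitely generated module over it.
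Nothing is assumed about the ring $A^0$.
We write $\inf(A)$ for the least $i$ with $\Hh^i(A)\neq0$, and $\amp(A)=-\inf(A)$.
We call $(A,\m)$ \emph{local} if $\Hh^0(A)$ is a local ring with maximal ideal $\m$.

\subsection{Localization}
For a prime $\p$ of $\Hh^0(A)$, the local DG-ring $A_{\p}$ is obtained by inverting the elements of $A^0$ whose classes lie outside $\p$.
Since $\Hh^i(A_{\p})=\Hh^i(A)_{\p}$, we have
\begin{equation}\label{eqn:inf}
\inf(A)\le\inf(A_{\p}).
\end{equation}
If equality holds for every $\p$, that is, if $\Hh^{\inf(A)}(A)$ has full support, then $A$ has \emph{constant amplitude}.

\subsection{Koszul complexes}
Let $\ba=\bar{a}_1,\dots,\bar{a}_n$ be a sequence in $\Hh^0(A)$, and choose lifts $a_i\in A^0$.
The DG-ring
\[
K(A;\ba)=A\otimes_{A^0}K(A^0;a_1,\dots,a_n)
\]
is obtained from $A$ by adjoining exterior variables $e_i$ of degree $-1$ with $d(e_i)=a_i$.
It is the standard model of $A\otimes^{\mathrm L}_{\mathbb{Z}[t_1,\dots,t_n]}\mathbb{Z}$, where $t_i$ acts on $A$ by $a_i$ and on $\mathbb{Z}$ by $0$.
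Replacing $a_i$ by $a_i+d(b_i)$ amounts to replacing $e_i$ by $e_i+b_i$, so the lifts do not matter.

We have $\Hh^0(K(A;\ba))=\Hh^0(A)/(\ba)$.
We use the same symbol for an element of $\Hh^0(A)$, or a prime containing $\ba$, and for its image in this quotient.
Directly from the construction,
\begin{gather}
K(K(A;\bx);\by)=K(A;\bx,\by)\cong K(K(A;\by);\bx),\label{eqn:swap}\\
K(A;\ba)_{\p}=K(A_{\p};\ba)\quad\text{for }\p\supseteq(\ba).\label{eqn:loc}
\end{gather}
For one element $\bar{x}$, the complex $K(A;\bar{x})$ is the cone of multiplication by a lift of $\bar{x}$ on $A$.
Hence there are exact sequences of $\Hh^0(A)$-modules
\begin{equation}\label{eqn:les}
0\to \Hh^i(A)/\bar{x}\Hh^i(A)\to \Hh^i(K(A;\bar{x}))\to (0:_{\Hh^{i+1}(A)}\bar{x})\to 0.
\end{equation}
In particular, Koszul complexes are again noetherian with bounded cohomology.

\subsection{Regular sequences and Cohen-Macaulay DG-rings}
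Let $(A,\m)$ be local.
An element of $\m$ is \emph{$A$-regular} if it is a non-zero-divisor on $\Hh^{\inf(A)}(A)$.
A sequence $\bar{x}_1,\dots,\bar{x}_n$ in $\m$ is $A$-regular if each $\bar{x}_j$ is $K(A;\bar{x}_1,\dots,\bar{x}_{j-1})$-regular.
Let $\sdepth(A)$ be the supremum of the lengths of such sequences, and put
\[
\depth(A):=\inf(A)+\sdepth(A).
\]
This agrees with the usual homological depth by \cite[Theorem 2.15]{Mi}, but we only use it as an abbreviation.

A local DG-ring $A$ is \emph{local-Cohen-Macaulay} if $\sdepth(A)=\dim(\Hh^0(A))$.
A DG-ring $A$ is \emph{Cohen-Macaulay} if every $A_{\p}$ is local-Cohen-Macaulay.
For ordinary rings these are the usual notions, because $K(A;x)\to A/(x)$ is a quasi-isomorphism when $x$ is a non-zero-divisor.

\subsection{Gorenstein DG-rings}\label{sec:gor}
This subsection is needed only for Theorem \ref{cthm:main}(3).
A local DG-ring is \emph{Gorenstein} if it has finite injective dimension over itself, and an arbitrary DG-ring is Gorenstein if all its localizations are.
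We use two standard facts about a local DG-ring $A$ with residue field $\Bbbk$ (compare \cite{FIJ,Mi}).
\begin{itemize}
\item[(G1)] $A$ is Gorenstein if and only if $\Ext^i_A(\Bbbk,A)=0$ for $i\gg0$.
\item[(G2)] If $A$ is Gorenstein, then so is every $A_{\p}$.
\end{itemize}
Both reduce to statements over the ring $\Hh^0(A)$, as follows.
The complex $X=\RHom_A(\Hh^0(A),A)$ has bounded below, degreewise finitely generated cohomology, and its formation commutes with localization \cite{Mi}.
The injective dimension of $A$ over $A$ is finite exactly when that of $X$ over $\Hh^0(A)$ is \cite[Theorem 2.2]{ShHD}, which gives (G2).
By \cite[Proposition 5.5]{AF}, the latter is finite exactly when $\Ext^i_{\Hh^0(A)}(\Bbbk,X)=\Ext^i_A(\Bbbk,A)$ vanishes for $i\gg0$, which gives (G1).

\section{Depth and Koszul complexes over local DG-rings}\label{sec:depth}

Throughout this section $(A,\m)$ is a local DG-ring.
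We begin by recording how far a Koszul complex can lower the infimum (compare \cite[Lemma 2.13]{Mi}).

\begin{lem}\label{lem:inf}
Let $\bx$ be a sequence of $n$ elements of $\m$, and let $s=\inf(A)$.
\begin{enumerate}
\item We have $s-n\le\inf(K(A;\bx))\le s$.
\item The upper bound is attained if and only if $\bx$ is $A$-regular.
\item The lower bound is attained if no element of $\m$ is $A$-regular.
\end{enumerate}
\end{lem}
\begin{proof}
Put $H=\Hh^s(A)$, and let $\bar{x}\in\m$.
By (\ref{eqn:les}), the cohomology of $K(A;\bar{x})$ vanishes below degree $s-1$, and is $(0:_H\bar{x})$ in degree $s-1$.
In degree $s$ it contains $H/\bar{x}H$, which is nonzero by Nakayama's lemma.
So the infimum is unchanged if $\bar{x}$ is $A$-regular, and drops by one otherwise.
Adjoining the elements of $\bx$ one at a time gives (1) and (2).

Iterating (\ref{eqn:les}) also gives $\Hh^{s-n}(K(A;\bx))\cong(0:_H\bx)$.
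If $\m$ consists of zero-divisors on $H$, then by prime avoidance it is an associated prime of $H$.
Hence $(0:_H\bx)\ne0$, which proves (3).
\end{proof}

\begin{prop}\label{prop:depth}
Let $\bx$ be a sequence of $n$ elements of $\m$ such that $\Hh^0(A)/(\bx)$ is artinian.
Then $\sdepth(A)$ is finite, and
\[
\inf(K(A;\bx))=\depth(A)-n.
\]
\end{prop}
\begin{proof}
Let $\bz$ be an $A$-regular sequence of length $t$.
We compute the infimum of $L=K(A;\bx,\bz)$ in the two orders allowed by (\ref{eqn:swap}).

The maximal ideal of $\Hh^0(K(A;\bx))$ is nilpotent, so it contains no $K(A;\bx)$-regular element.
By Lemma \ref{lem:inf}(3),
\[
\inf(L)=\inf(K(A;\bx))-t.
\]
On the other hand, $\inf(K(A;\bz))=\inf(A)$ by Lemma \ref{lem:inf}(2).
Parts (1) and (3) of that lemma, applied to $K(A;\bz)$, give
\[
\inf(L)\ge\inf(A)-n,
\]
with equality if $\bz$ cannot be extended to a longer $A$-regular sequence.
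Comparing the two displays shows that $t$ is bounded.
Taking $t=\sdepth(A)$ gives the formula.
\end{proof}

As a first consequence we recover the inequality of \cite[Corollary 5.5]{ShCM}.

\begin{cor}\label{cor:bound}
We have $\sdepth(A)\le\dim(\Hh^0(A))$.
If equality holds, then every system of parameters of $\Hh^0(A)$ is $A$-regular.
\end{cor}
\begin{proof}
For a system of parameters $\bx$, Proposition \ref{prop:depth} reads
\[
\dim(\Hh^0(A))-\sdepth(A)=\inf(A)-\inf(K(A;\bx)).
\]
Now apply Lemma \ref{lem:inf}(1) and (2).
\end{proof}

The next inequality requires no Cohen-Macaulay hypothesis.

\begin{prop}\label{prop:key}
Let $\ba$ be a sequence of $n$ elements of $\m$, put $K=K(A;\ba)$, and let $\p$ be a prime minimal over $(\ba)$.
Then $\depth(K)=\depth(A)-n$, and
\[
\sdepth(K)\ge\depth(A)-\depth(A_{\p}),
\]
with equality if and only if $\inf(K_{\p})=\inf(K)$.
\end{prop}
\begin{proof}
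Let $\by$ be a sequence of $r$ elements generating $\m$.
Proposition \ref{prop:depth}, applied to $K$ and to $A$, gives
\[
\depth(K)-r=\inf(K(A;\ba,\by))=\depth(A)-n-r,
\]
which is the first claim.
Since $\Hh^0(A_{\p})/(\ba)$ is artinian, the same proposition and (\ref{eqn:loc}) give $\inf(K_{\p})=\depth(A_{\p})-n$.
Therefore, by (\ref{eqn:inf}),
\[
\sdepth(K)=\depth(K)-\inf(K)\ge\depth(K)-\inf(K_{\p})=\depth(A)-\depth(A_{\p}).\qedhere
\]
\end{proof}

\section{Koszul complexes over Cohen-Macaulay and Gorenstein DG-rings}\label{sec:main}

We can now prove Theorem \ref{cthm:main}, starting with part (2).

\begin{thm}\label{thm:main}
If $A$ is a Cohen-Macaulay DG-ring with constant amplitude, then $K=K(A;\ba)$ is Cohen-Macaulay for every finite sequence $\ba$ in $\Hh^0(A)$.
\end{thm}
\begin{proof}
The localizations of $K$ are the DG-rings $K(A_{\q};\ba)$ with $\q\supseteq(\ba)$, and each $A_{\q}$ is again Cohen-Macaulay with constant amplitude.
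So we may assume that $(A,\m)$ is local and that $\ba$ lies in $\m$, and it suffices to show that $K$ is local-Cohen-Macaulay.

Choose a prime $\p$ minimal over $(\ba)$ with $\dim(\Hh^0(A)/\p)=\dim(\Hh^0(K))$.
The hypotheses on $A$ give
\[
\depth(A)=\inf(A)+\dim(\Hh^0(A)),\qquad \depth(A_{\p})=\inf(A)+\hgt(\p).
\]
Hence, by Proposition \ref{prop:key},
\[
\sdepth(K)\ge\dim(\Hh^0(A))-\hgt(\p)\ge\dim(\Hh^0(A)/\p)=\dim(\Hh^0(K)).
\]
The opposite inequality is Corollary \ref{cor:bound}.
\end{proof}

An ordinary ring has constant amplitude, so part (1) is a special case.

\begin{cor}\label{cor:ring}
Every Koszul complex over a Cohen-Macaulay ring is a Cohen-Macaulay DG-ring.
\end{cor}

\begin{rem}
In the local situation of the proof, with $\ba$ of length $n$, the equality $\depth(K)=\depth(A)-n$ now becomes
\[
\amp(K)=\amp(A)+n-\dim(\Hh^0(A))+\dim(\Hh^0(K)).
\]
This is the formula from which the generalized miracle flatness theorem is deduced in \cite[Section 5]{ShKos}.
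\end{rem}

It remains to prove part (3).
We use the self-duality argument that Shaul gives for the converse implication, which proves both implications at once.

\begin{thm}\label{thm:gor}
Let $A$ be a DG-ring, let $\ba$ be a sequence of $n$ elements of $\Hh^0(A)$, and put $K=K(A;\ba)$.
For each prime $\q\supseteq(\ba)$, the DG-ring $K_{\q}$ is Gorenstein if and only if $A_{\q}$ is.
Consequently, $K$ is Gorenstein if $A$ is, and the converse holds when $\ba$ lies in the Jacobson radical of $\Hh^0(A)$.
\end{thm}
\begin{proof}
For the first claim, by (\ref{eqn:loc}) we may assume that $(A,\q)$ is local, with residue field $\Bbbk$.
Let $\tau:K\to A[n]$ be the $A$-linear chain map that takes the coefficient of $e_1\cdots e_n$.
The pairing $(u,v)\mapsto\tau(uv)$ matches each monomial in the $e_i$ with the complementary monomial, up to sign.
It therefore gives an isomorphism of DG $K$-modules $K\cong\opn{Hom}_A(K,A[n])$.
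As $K$ is semi-free over $A$, adjunction yields
\[
\RHom_K(\Bbbk,K)\cong\RHom_K(\Bbbk,\RHom_A(K,A[n]))\cong\RHom_A(\Bbbk,A)[n],
\]
and the first claim follows from (G1).

In particular, $K$ is Gorenstein if $A$ is.
If $K$ is Gorenstein and $\ba$ lies in the Jacobson radical, then $A_{\q}$ is Gorenstein for every maximal ideal $\q$, so $A$ is Gorenstein by (G2).
\end{proof}

\section{Application to DG-rings of non-constant amplitude}\label{sec:app}

In the proof of Theorem \ref{thm:main}, the hypotheses served only to estimate $\depth(A)-\depth(A_{\p})$.
The equality case of Proposition \ref{prop:key} shows that such an estimate is also necessary.

\begin{proof}[Proof of Theorem \ref{cthm:sharp}]
Assume the condition on depths.
It passes to localizations, so as before it suffices to show that $K=K(A;\ba)$ is local-Cohen-Macaulay when $(A,\m)$ is local and $\ba$ lies in $\m$.
With $\p$ chosen as in the proof of Theorem \ref{thm:main}, Proposition \ref{prop:key} gives
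\[
\sdepth(K)\ge\hgt(\m/\p)=\dim(\Hh^0(K)),
\]
and equality holds by Corollary \ref{cor:bound}.

Conversely, assume that every Koszul complex over $A$ is Cohen-Macaulay, and let $\p\subseteq\q$.
Choose generators $\ba$ of $\p$, and put $K=K(A_{\q};\ba)$.
Then $K$ is local-Cohen-Macaulay, and $\Hh^0(K)$ is a local domain of dimension $\hgt(\q/\p)$.
Every nonzero element of its maximal ideal begins a system of parameters, and so is $K$-regular by Corollary \ref{cor:bound}.
Thus $\Hh^{\inf(K)}(K)$ is a nonzero torsion-free module over this domain, whence $\inf(K_{\p})=\inf(K)$.
By Proposition \ref{prop:key},
\[
\hgt(\q/\p)=\sdepth(K)=\depth(A_{\q})-\depth(A_{\p}).\qedhere
\]
\end{proof}

\begin{exa}
Let $\Bbbk$ be a field.
The counterexample in \cite[Section 4]{ShKos} is the trivial extension $A=B\ltimes(B/(x))[2]$, where $B=\Bbbk[[x,y]]/(xy)$.
It is Cohen-Macaulay, but $\depth(A)=-1$ and $\depth(A_{(y)})=0$, so the condition of Theorem \ref{cthm:sharp} fails.

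On the other hand, let $A=K(\Bbbk[[x,y,z]];xy,xz)$.
Every Koszul complex over $A$ is a Koszul complex over $\Bbbk[[x,y,z]]$, hence is Cohen-Macaulay, so $A$ satisfies the condition.
By Proposition \ref{prop:depth}, its localizations at $(x)$ and at $(y,z)$ have amplitudes $1$ and $0$.
Thus the condition is strictly weaker than the hypothesis of Theorem \ref{thm:main}, even for local DG-rings.
\end{exa}

\begin{thebibliography}{99}

\bibitem{AF}
L.~L. Avramov and H.-B. Foxby,
\emph{Homological dimensions of unbounded complexes},
J. Pure Appl. Algebra \textbf{71} (1991), 129--155.

\bibitem{AG}
L.~L. Avramov and E.~S. Golod,
\emph{Homology algebra of the Koszul complex of a local Gorenstein ring},
Math. Notes \textbf{9} (1971), 30--32.

\bibitem{FI}
H.-B. Foxby and S.~Iyengar,
\emph{Depth and amplitude for unbounded complexes},
Contemp. Math. \textbf{331} (2003), 119--137.

\bibitem{FIJ}
A.~Frankild, S.~Iyengar and P.~J{\o}rgensen,
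\emph{Dualizing differential graded modules and Gorenstein differential graded algebras},
J. London Math. Soc. (2) \textbf{68} (2003), 288--306.

\bibitem{FJ}
A.~Frankild and P.~J{\o}rgensen,
\emph{Gorenstein differential graded algebras},
Israel J. Math. \textbf{135} (2003), 327--353.

\bibitem{Iy}
S.~Iyengar,
\emph{Depth for complexes, and intersection theorems},
Math. Z. \textbf{230} (1999), 545--567.

\bibitem{Mi}
H.~Minamoto,
\emph{Homological identities and dualizing complexes of commutative differential graded algebras},
Israel J. Math. \textbf{242} (2021), 1--36.
Preprint version, with different title and numbering: arXiv:1903.07514.

\bibitem{NY}
Y.~Ning and X.~Yang,
\emph{Grade and Cohen-Macaulayness for DG-modules},
preprint (2026), arXiv:2602.20617.

\bibitem{ShHD}
L.~Shaul,
\emph{Homological dimensions of local (co)homology over commutative DG-rings},
Canad. Math. Bull. \textbf{61} (2018), 865--877; arXiv:1702.01107.

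\bibitem{ShCM}
L.~Shaul,
\emph{The Cohen-Macaulay property in derived commutative algebra},
Trans. Amer. Math. Soc. \textbf{373} (2020), 6095--6138.

\bibitem{ShKos}
L.~Shaul,
\emph{Koszul complexes over Cohen-Macaulay rings},
Adv. Math. \textbf{386} (2021), 107806; arXiv:2005.10764.

\end{thebibliography}

\end{document}
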